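# The moduli space of Morita classes and mapping class group invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fusion category has finitely many Morita classes of simple algebras, but without semisimplicity these classes come in continuous families. We show that for every finite tensor category they are the points of a projective variety. For a modular category which need not be semisimple, the classes with symmetric Frobenius full centre form a closed subvariety. Their correlators in a suitable genus map it injectively to the projective space of mapping class group invariants. This extends a theorem of Romaidis and Runkel to the setting of logarithmic conformal field theory.

## 1 Introduction

Let $\mathcal A$ be a finite tensor category. An algebra in $\mathcal A$ is *simple* if it has no proper non-zero ideal. By [EO, CST], Morita classes of simple algebras are the same as equivalence classes of indecomposable exact $\mathcal A$-module categories. For a fusion category there are finitely many, by Ocneanu rigidity [ENO]. Already for the Taft algebras there are infinitely many [EO], and one may ask what kind of space they form.

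Our first main result is the following (see Theorem 5.2).

**Theorem 1.1.** *For every finite tensor category $\mathcal A$ there is a projective variety $\mathfrak M(\mathcal A)$ whose points are the Morita classes of simple algebras in $\mathcal A$. It is the coarse moduli space of their full centres. Every algebraic family of simple algebras over a variety $S$ defines a morphism $S\to\mathfrak M(\mathcal A)$.*

Thus compactness is what remains of Ocneanu rigidity when semisimplicity is dropped. For example, every family of simple algebras over a punctured smooth curve has a unique limiting Morita class. Playing compactness against the fact that automorphism groups are affine, we recover finiteness for a class of non-semisimple categories (see Section 5.2).

**Corollary 1.2.** *Let $\mathcal C$ be a non-degenerate braided finite tensor category whose only simple commutative algebra is $\mathbb 1$. Then $\mathcal C$ has finitely many Morita classes of simple algebras, and finitely many braided autoequivalences up to isomorphism.*

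Now let $\mathcal C$ be a modular category, that is, a finite ribbon category with non-degenerate braiding. Put $\mathcal C^\pm=\mathcal C\boxtimes\mathcal C^{\rm rev}$. The mapping class group $\mathrm{Mod}_g$ acts on Lyubashenko's state space for $\mathcal C^\pm$, and we write $I_g$ for the subspace of invariants. Call a Morita class *symmetric* if its full centre is a Frobenius algebra with trivial twist. This holds for the class of $\mathbb 1$, and more generally for pivotal module categories [FS2]. A symmetric class has a correlator in $I_g$, defined up to a scalar (Section 4).

Our second main result is the following (see Theorem 5.3).

**Theorem 1.3.** *The symmetric classes form a closed subvariety $\mathfrak M^s(\mathcal C)\subset\mathfrak M(\mathcal C)$. There is an integer $m\ge1$ such that, for $r\ge2$ and $g\equiv1 \pmod m$ with $g>(2r-1)m$, the correlators of any $r$ distinct symmetric classes are linearly independent. For every $g\equiv1\pmod m$ with $g>3m$, the correlators define an injective morphism*
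$$\mathfrak M^s(\mathcal C)\longrightarrow\mathbb P(I_g).$$
*In particular, if $\dim I_g=1$ for one such $g$, then the class of $\mathbb 1$ is the only symmetric class.*

The closest earlier result is that of Romaidis and Runkel [RR], which strengthens one of Andersen and Fjelstad [AF]. For semisimple $\mathcal C$, they show that irreducibility of all the mapping class group representations forces every simple non-degenerate algebra to be Morita trivial. They use irreducibility to obtain $\dim I_g=1$, and then compare structure constants of full centres. They also point to the non-semisimple case as a direction for generalisation, and the last sentence of Theorem 1.3 is such a generalisation. Our proof keeps their idea of recovering a full centre from its correlators, but uses no structure constants.

**Remark 1.4.**

1. Non-semisimple correlators were developed in [FSS, FS1]; see [Wo] for a recent construction. In [FS1] modular invariance of the algebra is an assumption. Here it is deduced from the Lagrangian property, as was done in [KR2] for semisimple categories.

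2. For the small quantum group $u_q(\mathfrak g)$, with $q$ as in [DEN], the adjoint group $G$ acts faithfully by braided autoequivalences. By Section 5.2, $\mathfrak M^s(\mathcal C)$ then contains a projective compactification of $G$. By Theorem 1.3, $\dim I_g$ is unbounded.

3. Models of three-dimensional gravity use the expectation that, for semisimple theories, correlators span the invariants in large genus [Ba, DS]. We do not prove a spanning statement, and so we obtain no converse to the last sentence of Theorem 1.3.

The proofs have three ingredients: the description of exact algebras by the absence of nilpotent ideals [CST] (Section 2), the full centre (Section 3), and the invariance of correlators (Section 4). They are combined in Section 5. The key observation for Theorem 1.1 is that, for commutative algebras, having no nilpotent ideal is a stability condition in the sense of geometric invariant theory.

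**Conventions.** The field $\Bbbk$ is algebraically closed of characteristic zero. Varieties are reduced, but may be reducible. For finite tensor categories we follow [EGNO], and we suppress associators. Algebras are non-zero, with product $\mu$ and unit $\eta$. We write $c$ for the braiding, $c^2$ for the double braiding and $\theta$ for the twist. An object of a tensor category is *trivial* if it is a direct sum of copies of the tensor unit. Subobjects and quotients of trivial objects are trivial.

## 2 Simple commutative algebras

In this section we collect the facts about commutative algebras that we need. The basic input is the following.

**Theorem 2.1** ([CST]). *For an algebra $A$ in a finite tensor category, the following are equivalent: the category of $A$-modules is an exact module category; $A$ has no non-zero nilpotent ideal; $A$ is a product of simple algebras.*

Let $L$ be a commutative algebra in a braided finite tensor category $\mathcal B$. For subobjects $U,V\subset L$, write $UV$ for the image of $U\otimes V$ under $\mu$. Then $UV=VU$, and $UL$ is a two-sided ideal. We call $L$ *reduced* if it has no non-zero nilpotent subobject, and *haploid* if $\mathrm{Hom}(\mathbb 1,L)=\Bbbk\eta$.

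**Lemma 2.2.**

1. *$L$ is simple if and only if it is reduced and haploid.*
2. *If $L$ is simple, then so is every subalgebra, and a product of non-zero subobjects is non-zero.*
3. *If $L$ is simple, then $\dim\mathrm{Hom}(L,\mathbb 1)\le1$, and every non-zero $\varepsilon:L\to\mathbb 1$ is a Frobenius form.*

*Proof.* A nilpotent subobject generates a nilpotent ideal. Moreover $\mathrm{Hom}(\mathbb 1,L)=\mathrm{End}_L(L)$. So part 1 follows from Schur's lemma and Theorem 2.1.

Being reduced and being haploid pass to subalgebras. If $U,V\neq0$, then $UVL=UL=L$. This gives part 2.

The radical of $\varepsilon\circ\mu$ is a proper ideal, hence zero. Then $L\cong L^*$ as modules, and $\mathrm{Hom}(L,\mathbb 1)=\mathrm{Hom}_L(L,L^*)\cong\Bbbk$. ∎

If $\mathcal B$ is non-degenerate, a simple commutative algebra $L$ is called *Lagrangian* when $\mathrm{FPdim}(L)^2=\mathrm{FPdim}(\mathcal B)$. A right $L$-module $(Z,\rho)$ is *local* if $\rho\circ c^2_{Z,L}=\rho$.

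**Theorem 2.3** ([SY], together with Theorem 2.1). *Let $L$ be simple and commutative. Then the category $\mathcal B_L$ of right $L$-modules is a finite tensor category with unit $L$, of dimension $\mathrm{FPdim}(\mathcal B)/\mathrm{FPdim}(L)$. The free module functor $F_L=-\otimes L$ is a tensor functor which lifts to the Drinfeld centre of $\mathcal B_L$. If $L$ is Lagrangian, then every local $L$-module is trivial in $\mathcal B_L$.*

The next lemma is proved in Appendix A.

**Lemma 2.4.** *For every $\ell$ there is $m\ge1$ with the following property. If $L\in\mathcal B$ is a simple commutative algebra of length at most $\ell$ and $0\ne Y\subset L$, then $Y^m$ is a unital subalgebra of $L$.*

## 3 Full centres and Lagrangian algebras

Let $\mathcal U:\mathcal Z(\mathcal A)\to\mathcal A$ be the forgetful functor, and let $A\in\mathcal A$ be an algebra. For $X\in\mathcal Z(\mathcal A)$, a morphism $\zeta:\mathcal UX\to A$ is *central* if $\mu\circ(\zeta\otimes\mathrm{id})$ and $\mu\circ(\mathrm{id}\otimes\zeta)$ agree via the half-braiding of $X$. The *full centre* $Z(A)\in\mathcal Z(\mathcal A)$ represents the functor of central morphisms [Da]. It is a commutative algebra and a Morita invariant. Central algebra maps to $A$ induce algebra maps to $Z(A)$.

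For simple $A$, put $\mathcal M=\mathcal A_A$. We use two known facts.

- **(Z1)** $Z(A)$ is the image of the unit under the right adjoint of the surjective tensor functor $\mathcal Z(\mathcal A)\to{}_A\mathcal A_A$. Hence it is simple, of dimension $\mathrm{FPdim}(\mathcal A)$, and so Lagrangian. See [Da], [SY] and [EGNO, Sec. 6.2, 7.16].

- **(Z2)** The action functor $\mathcal A\to\mathrm{Rex}(\mathcal M)$ has an exact faithful right adjoint, which sends the identity functor to the algebra $\mathcal UZ(A)$ [Sh4, Sec. 3]. By monadicity, the left $\mathcal A$-module category of right $\mathcal UZ(A)$-modules is $\mathrm{Rex}(\mathcal M)\simeq\mathcal M\boxtimes\mathcal M^{\rm op}$, with $\mathcal A$ acting on the first factor.

For fusion categories the next proposition is in [KR1, DMNO]. Compare also [EGNO, Sec. 8.12].

**Proposition 3.1.** *The full centre is a bijection from Morita classes of simple algebras in $\mathcal A$ to isomorphism classes of Lagrangian algebras in $\mathcal Z(\mathcal A)$.*

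*Proof.* Take any simple object $x\boxtimes y$ of $\mathcal M\boxtimes\mathcal M^{\rm op}$. The subquotients of the objects $(X\otimes x)\boxtimes y$, $X\in\mathcal A$, form a module subcategory equivalent to $\mathcal M$, because $\mathcal M$ is exact and indecomposable. By (Z2), $Z(A)$ therefore determines $\mathcal M$.

Conversely, let $L$ be Lagrangian, and let $A$ be a simple quotient algebra of $\mathcal UL$. The quotient map is central, since $L$ is commutative and the half-braiding is natural. It induces an algebra map $L\to Z(A)$. This map is injective because $L$ is simple, and bijective by (Z1). ∎

To speak of families, write $\mathcal A$ as the category of modules over a finite-dimensional algebra $E$. A *family of objects* over a variety $S$ is a vector bundle with an $\mathcal O_S$-linear $E$-action. Exact functors send families to families. A *family of algebras* is a family of objects with an $\mathcal O_S$-linear product and unit.

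**Lemma 3.2.** *The full centres of a family of simple algebras $(A_s)_{s\in S}$ form a family of algebras.*

*Proof.* Let $Q_i$ be the projective cover of a simple object $i\in\mathcal Z(\mathcal A)$. Then $\mathcal UQ_i$ is projective [EGNO, Sec. 6.1]. The space $\mathrm{Hom}(Q_i,Z(A_s))$ is the kernel of the linear map
$$\mathrm{Hom}(\mathcal UQ_i,A_s)\longrightarrow\mathrm{Hom}(\mathcal UQ_i\otimes A_s,A_s)$$
that tests centrality. These maps form a map of vector bundles over $S$. So the multiplicities $[Z(A_s):i]$ are upper semicontinuous.

Their sum, weighted by the positive numbers $\mathrm{FPdim}(i)$, is constant by (Z1). Hence each multiplicity is locally constant, and the kernels are subbundles. The product and unit are induced by those of $A_s$. ∎

## 4 Modular invariance of correlators

In this section $\mathcal B$ is a modular category. Let $\mathbb F=\int^XX^*\otimes X$, with structure maps $\iota_X$, counit $e$ and integral $\Lambda:\mathbb 1\to\mathbb F$. Define
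$$\mathcal T\circ\iota_X=\iota_X\circ(\mathrm{id}\otimes\theta_X),\qquad
\mathcal H\circ(\iota_X\otimes\iota_Y)=(\iota_X\otimes\iota_Y)\circ(\mathrm{id}\otimes\theta_{X\otimes Y^*}\otimes\mathrm{id}).$$
Define $\Omega$ like $\mathcal H$, with $c^2_{X,Y^*}$ in place of the twist, and put $\mathcal S=(e\otimes\mathrm{id})\circ\Omega\circ(\mathrm{id}\otimes\Lambda)$.

The group $\mathrm{Mod}_g$ acts projectively on
$$V_g=\mathrm{Hom}(\mathbb F^{\otimes g},\mathbb 1).$$
A generating set acts by precomposition with $\mathcal T$ or $\mathcal S$ on one factor, and with $\mathcal H$ on two adjacent factors [Ly, D2]. For $g\ge3$ the action lifts to the universal central extension of $\mathrm{Mod}_g$, which is perfect. We let $I_g$ be the space of invariants of this lift. A non-zero vector lies in $I_g$ exactly when it spans an invariant line.

Let $L$ be a Lagrangian algebra with $\theta_L=\mathrm{id}$ and a Frobenius form $\varepsilon$. Let $b:\mathbb 1\to L\otimes L$ be the copairing, which satisfies $c\circ b=b$. Set
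$$\tilde h_X=(\mathrm{id}\otimes\mu)\circ(c^2_{X,L}\otimes\mathrm{id})\circ(\mathrm{id}\otimes b):X\longrightarrow X\otimes L,$$
and define $h:\mathbb F\to L$ by $h\circ\iota_X=(\mathrm{ev}_X\otimes\mathrm{id})\circ(\mathrm{id}\otimes\tilde h_X)$. In pictures, the $X$-arc is linked once with an $L$-loop, and this loop is joined by $\mu$ to the outgoing strand.

**Definition 4.1.** Let $p_a:\mathbb F^{\otimes a}\to L$ be $h^{\otimes a}$ followed by the iterated product. The *correlator* of $L$ is $C(L)_g=\varepsilon\circ p_g\in V_g$.

Rescaling $\varepsilon$ only rescales the correlator.

**Proposition 4.2.**

1. *$\varepsilon\circ h\ne0$.*
2. *For each $X$ there are linearly independent $\psi_\alpha:X^*\to L$ and linearly independent $\varphi_\alpha:X\to L$ such that*
$$h\circ\iota_X=\sum_\alpha\mu\circ(\psi_\alpha\otimes\varphi_\alpha).\tag{4.1}$$
*If $X$ is projective, the $\varphi_\alpha$ form a basis of $\mathrm{Hom}(X,L)$.*
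3. *$C(L)_g\in I_g$ for $g\ge3$.*

*Proof.* **Part 1.** The morphism $\varepsilon\circ h$ is the Hopf pairing of $\mathbb F$ with the internal character of $L$. Characters are additive, and those of simple objects are linearly independent [Sh1]. So the character of $L$ is non-zero. The Hopf pairing is non-degenerate [Sh3], which proves the claim.

**Part 2.** Let $\mathcal J$ be the space of natural endomorphisms of $\mathrm{id}_{\mathcal B_L}$ all of whose components have trivial image. An element of $\mathcal J$ vanishes on every indecomposable projective except the projective cover of the unit. There it maps the top into the socle, which is simple. Hence $\dim\mathcal J\le1$.

For a right $L$-module $(Z,\rho)$, put
$$\delta=(\rho\otimes\mathrm{id})\circ(\mathrm{id}\otimes b),\qquad\rho'=\rho\circ c^2_{Z,L},\qquad s_Z=\rho'\circ\delta .$$
Up to normalisation, $s_Z$ is the non-semisimple version of the projector onto local modules in [KO]. The map $\delta:Z\to Z\otimes L$ is a module map by the Frobenius relation. By commutativity, $\rho'$ is a second $L$-action, and
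$$\rho\circ(\rho'\otimes\mathrm{id})=\rho'\circ(\rho\otimes\mathrm{id})\circ(\mathrm{id}\otimes c^{-1}),\qquad
(\rho\otimes\mathrm{id})\circ(\mathrm{id}\otimes c^{-1})\circ(\delta\otimes\mathrm{id})=\delta\circ\rho .$$
It follows that
$$\rho\circ(s_Z\otimes\mathrm{id})=s_Z\circ\rho=\rho'\circ(s_Z\otimes\mathrm{id}).$$
Thus $s_Z$ is a module map with local image. It is natural in $Z$, so $s\in\mathcal J$ by Theorem 2.3.

Using $c\circ b=b$ and $\mu\circ c=\mu$, one finds $s_{X\otimes L}\circ(\mathrm{id}\otimes\eta)=\tilde h_X$. By part 1, $s\ne0$, so $s$ spans $\mathcal J$. Factor $s_{X\otimes L}$ through its image as
$$X\otimes L\twoheadrightarrow L^{\oplus n}\hookrightarrow X\otimes L .$$
The components of the first map give the $\varphi_\alpha$, and those of the second give the $\psi_\alpha$. This proves (4.1).

If $X$ is projective, then so is the module $X\otimes L$. Since $s$ is non-zero on the projective cover of the unit, the first map is then the maximal trivial quotient. This proves the last claim.

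**Part 3.** By (4.1), a twist on $X$, or on $X\otimes Y^*$, can be moved by naturality onto an $L$-strand, where it is the identity. So $C(L)_g$ is fixed by the generators $\mathcal T$ and $\mathcal H$. It remains to show that $h\circ\mathcal S$ is a multiple of $h$.

We use the graphical calculus of [D1], in which closed strands may be labelled by $\Lambda$. Let $\gamma_Z\in\mathrm{End}(Z)$ be given by a $\Lambda$-labelled meridian around $Z$. By the handle slide property its image is transparent, and therefore trivial in $\mathcal B$.

The diagram of $h\circ\mathcal S\circ\iota_X$ is a chain consisting of the $X$-arc, a $\Lambda$-labelled unknot, and the $L$-loop with its outgoing strand. The unknot is a meridian around the $X$-strand and one side of the $L$-loop. The sign of its clasp with the $L$-loop does not matter: turning the loop over changes nothing, as $\mu\circ c=\mu$, $c\circ b=b$ and $\theta_L=\mathrm{id}$. Hence $h\circ\mathcal S$ corresponds to the natural transformation
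$$(\mathrm{id}\otimes\mu)\circ(\gamma_{X\otimes L}\otimes\mathrm{id})\circ(\mathrm{id}\otimes b)=n_{X\otimes L}\circ(\mathrm{id}\otimes\eta),$$
where $n_Z=\rho\circ(\gamma_Z\otimes\mathrm{id})\circ\delta$.

Now $n_Z$ is a composite of module maps and is natural in $Z$. It factors through the trivial module $\mathrm{im}(\gamma_Z)\otimes L$. So $n\in\mathcal J=\Bbbk s$, as required. ∎

## 5 Main theorems

The first statement concerns commutative algebras in an arbitrary braided category.

**Theorem 5.1.** *Let $\mathcal B$ be a braided finite tensor category, and fix a class in its Grothendieck group. The simple commutative algebras in this class have a coarse moduli space, which is a projective variety.*

**Theorem 5.2.** *For a finite tensor category $\mathcal A$, the Lagrangian algebras in $\mathcal Z(\mathcal A)$ have a projective coarse moduli space $\mathfrak M(\mathcal A)$. Its points are the Morita classes of simple algebras in $\mathcal A$, and families of simple algebras define morphisms to it.*

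*Proof.* Only finitely many Grothendieck classes have dimension $\mathrm{FPdim}(\mathcal A)$. Now apply Theorem 5.1, Proposition 3.1 and Lemma 3.2. ∎

**Theorem 5.3.** *Let $\mathcal B$ be modular. The Lagrangian Frobenius algebras with trivial twist form a closed subvariety of the moduli space of Lagrangian algebras. There is $m\ge1$ such that, for $r\ge2$ and $g\equiv1\pmod m$ with $g>(2r-1)m$, any $r$ pairwise non-isomorphic such algebras have linearly independent correlators in $I_g$. For these $g$, the assignment $L\mapsto\Bbbk\,C(L)_g$ is an injective morphism to $\mathbb P(I_g)$.*

Theorem 1.3 is the case $\mathcal B=\mathcal C^\pm\simeq\mathcal Z(\mathcal C)$; see [Sh3] for this equivalence. The class of $\mathbb 1$ is symmetric: $Z(\mathbb 1)$ is Frobenius because $\mathcal C$ is unimodular [Sh2], and $\theta\boxtimes\theta^{-1}$ acts trivially on it by dinaturality.

The remaining proofs are organised as follows.

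1. In Section 5.1 we identify the reduced algebras with the stable points of a linear group action. This proves Theorem 5.1.
2. In Section 5.2 we study the orbit of $Z(\mathbb 1)$ and deduce Corollary 1.2.
3. In Section 5.3 we recover $L$ from the kernel of a single map $p_a$. This proves Theorem 5.3.

### 5.1 Stability

Write $\mathcal B$ as the category of modules over a basic finite-dimensional algebra $E$. As the tensor product is exact in each variable, there is a finite-dimensional $E$-$(E\otimes E)$-bimodule $T$ with
$$X\otimes Y\cong T\otimes_{E\otimes E}(X\otimes_\Bbbk Y).$$
The associator, unit constraints and braiding are given by bimodule maps.

Put $W=\Bbbk^n$ and $G=GL(W)$. A commutative algebra with underlying space $W$ is then a triple of linear maps
$$E\otimes_\Bbbk W\to W,\qquad \mathbb 1\to W,\qquad T\otimes_\Bbbk W\otimes_\Bbbk W\to W$$
subject to polynomial equations. These triples form a closed $G$-stable subvariety $\mathcal Y_n$ of a faithful representation of $G$. The orbits are the isomorphism classes. The Grothendieck class is locally constant on $\mathcal Y_n$, as it is given by ranks of idempotents of $E$.

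A one-parameter subgroup $\lambda$ of $G$ is a $\mathbb Z$-grading of $W$. Let $L^{\ge a}$ be the sum of the weight spaces of weight at least $a$. For $L\in\mathcal Y_n$, the limit $\lim_{t\to0}\lambda(t)L$ exists if and only if the $L^{\ge a}$ are subobjects and
$$\mathbb 1\subset L^{\ge0},\qquad L^{\ge a}L^{\ge a'}\subset L^{\ge a+a'}.\tag{5.1}$$
The limit is then the associated graded algebra.

We linearise the action by the character $\chi=\det^{-1}$. By King's criterion [Ki, Prop. 2.5], $L$ is semistable if and only if $\langle\chi,\lambda\rangle\ge0$ whenever the limit exists. It is stable if and only if the inequality is strict for all non-trivial such $\lambda$.

**Lemma 5.4.** *A point of $\mathcal Y_n$ is semistable if and only if it is stable, if and only if it is a reduced algebra.*

*Proof.* For a filtration as in (5.1), the subobject $L^{\ge1}$ is nilpotent. If $L$ is reduced, all weights are therefore non-positive. Then $\langle\chi,\lambda\rangle>0$ unless $\lambda$ is trivial, so $L$ is stable.

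If $L$ is not reduced, it has an ideal $J\ne0$ with $J^2=0$. Give weight $1$ to $J$ and weight $0$ to a complement. Then (5.1) holds and $\langle\chi,\lambda\rangle<0$. ∎

The reduced algebras thus have a geometric quotient by $G$, which is projective over $\mathrm{Spec}\,\Bbbk[\mathcal Y_n]^G$ [Ki, Sec. 2].

**Lemma 5.5.** *$\mathrm{Spec}\,\Bbbk[\mathcal Y_n]^G$ is finite.*

*Proof.* Choose a composition series $\mathbb 1=L_0\subset\dots\subset L_r=L$ and split it as a filtration of vector spaces. Give weight $0$ to $L_0$, and weight $-(r+j)$ to the $j$-th factor for $1\le j\le r$. The sum of two non-zero weights is smaller than every weight which occurs. So (5.1) holds, and the limit is $\mathbb 1\oplus N$ with $N$ semisimple and $N^2=0$. There are finitely many such algebras, hence finitely many closed orbits. ∎

So the quotient of the reduced locus is a projective variety. It remains to single out the simple algebras.

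**Lemma 5.6.** *The simple algebras form an open and closed subset of the reduced locus.*

*Proof.* By Lemma 2.2 the condition is $\dim\mathrm{Hom}(\mathbb 1,L)=1$, which is open. Suppose it is not closed. Then there is a point $L_R\in\mathcal Y_n(R)$, where $R=\Bbbk[[t]]$, whose generic fibre is haploid and whose special fibre $L_0$ is reduced but not simple. By Theorem 2.1, $\mathrm{Hom}(\mathbb 1,L_0)$ contains an idempotent $u\ne0,\eta$.

Let $P$ be a projective generator of $\mathcal B$. Then $P\otimes L_R$ is a projective generator of the category of finitely generated $L_R$-modules. Its endomorphism ring $D$ is finite and free over $R$, with $D/tD=\mathrm{End}_{L_0}(P\otimes L_0)$.

The central idempotent of $D/tD$ defined by $u$ lifts to an idempotent $\tilde u\in D$. The modules $\tilde uD(1-\tilde u)$ and $(1-\tilde u)D\tilde u$ vanish modulo $t$, hence vanish. So $\tilde u$ is central, and acts naturally on all $L_R$-modules.

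On $L_R$ itself, it gives an element of $\mathrm{Hom}(\mathbb 1,L_R)$ which reduces to $u$. This element and $\eta$ are linearly independent, contradicting haploidity of the generic fibre. ∎

*Proof of Theorem 5.1.* By Lemmas 5.4–5.6, the simple algebras of the given class form an open and closed subvariety of a projective geometric quotient. A family over $S$ gives, locally on $S$, morphisms to $\mathcal Y_n$, and these differ on overlaps by the action of $G$. So the quotient is a coarse moduli space. ∎

### 5.2 Autoequivalences

Let $\mathcal C$ be a non-degenerate braided finite tensor category, and identify $\mathcal Z(\mathcal C)$ with $\mathcal C^\pm$. The group $\mathrm{Aut}^{\rm br}(\mathcal C)$ of isomorphism classes of braided autoequivalences acts on $\mathfrak M(\mathcal C)$ through the first factor. Let $O$ be the orbit of $Z(\mathbb 1)$.

**Lemma 5.7.** *The action on $O$ is free, and $O$ is an affine locally closed subvariety.*

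*Proof.* The category of $Z(\mathbb 1)$-modules is $\mathcal C$, and the free module functor is $\otimes:\mathcal C^\pm\to\mathcal C$. If $\phi$ fixes $Z(\mathbb 1)$ up to isomorphism, there is a tensor autoequivalence $\Xi$ of $\mathcal C$ with $\Xi\circ\otimes\cong\otimes\circ(\phi\boxtimes\mathrm{id})$. Restricting to the second factor gives $\Xi\cong\mathrm{id}$. Restricting to the first then gives $\phi\cong\mathrm{id}$.

Present $\mathcal C$ by $(E,T)$ as in Section 5.1. Since $E$ is basic, every autoequivalence is isomorphic to the twist by an automorphism of $E$. A braided monoidal structure on this twist consists of semilinear automorphisms of $T$ and of $\mathbb 1$, subject to polynomial equations. These data form a linear algebraic group $\Gamma$, which surjects onto $\mathrm{Aut}^{\rm br}(\mathcal C)$ and acts algebraically on $\mathfrak M(\mathcal C)$; compare [DEN].

By freeness, the stabiliser $K$ of $Z(\mathbb 1)$ is the kernel of this surjection. It is thus a closed normal subgroup, and $O\cong\Gamma/K$ is affine. ∎

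The closure of $O$ is therefore a projective compactification of $\mathrm{Aut}^{\rm br}(\mathcal C)$. If $\mathcal C$ is modular, the identity component preserves the twist, as there are only finitely many ribbon structures. This justifies Remark 1.4(2).

*Proof of Corollary 1.2.* Let $L\in\mathcal C^\pm$ be Lagrangian. Its largest subobject lying in $\mathcal C\boxtimes\mathbb 1$ is a subalgebra. It is simple by Lemma 2.2, and so equals $\mathbb 1$. The restriction $F_1$ of $F_L$ to the first factor is then fully faithful, since
$$\mathrm{Hom}_L(F_1X,F_1Y)=\mathrm{Hom}((Y^*\otimes X)\boxtimes\mathbb 1,L)=\mathrm{Hom}(X,Y).$$
Its source and target have the same Frobenius–Perron dimension, so it is an equivalence [EGNO, Sec. 6.3]. The same holds for the restriction $F_2$ to the second factor.

The two factors centralise each other, so $\phi=F_2^{-1}F_1$ is a braided autoequivalence of $\mathcal C$. Moreover $F_L\cong F_2\circ\otimes\circ(\phi\boxtimes\mathrm{id})$. Applying the right adjoints to the unit gives $L\cong(\phi^{-1}\boxtimes\mathrm{id})Z(\mathbb 1)$.

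Hence $\mathfrak M(\mathcal C)=O$. This variety is both projective and affine, so it is finite. ∎

### 5.3 Recovering an algebra from its correlators

Let $\mathcal B$ be modular. Lagrangian algebras have bounded length, so Lemma 2.4 provides a single $m$ for all of them. For $L$ as in Section 4, put
$$Y=\mathrm{im}(h)\ne0,\qquad B=Y^m=\mathrm{im}(p_m).$$
Then $B$ is a simple subalgebra of $L$, and $\mathrm{im}(p_{km})=B$ for all $k\ge1$. We use primes for the data of a second such algebra $L'$.

**Proposition 5.8.** *If $\ker p'_{2m}\subset\ker p_{2m}$, then $L\cong L'$ as algebras.*

*Proof.* **First step: identifying $B$ and $B'$.** The subobject $\ker(p'_m)\otimes\mathbb F^{\otimes m}$ is killed by $p'_{2m}$, and hence by $p_{2m}$. So $p_m(\ker p'_m)\,B=0$, which gives $\ker p'_m\subset\ker p_m$. There are therefore epimorphisms $f_1,f_2:B'\to B$ with
$$p_m=f_1\circ p'_m,\qquad p_{2m}=f_2\circ p'_{2m},\qquad f_2\circ\mu=\mu\circ(f_1\otimes f_1).$$
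By haploidity, $f_1\circ\eta=\kappa\eta$ for a scalar $\kappa$. Inserting the unit gives $f_2=\kappa f_1$, so $\kappa\ne0$. Then $\kappa^{-1}f_1$ is an algebra map, and it is an isomorphism as $B'$ is simple. We identify $B'$ with $B$ through it, so that $p_m=\kappa p'_m$.

**Second step: a common $B$-module.** Let $P$ be a projective generator of $\mathcal B$, and put $X=P^{\otimes m}$. Choose a braid $\beta:X^*\otimes X\to(P^*\otimes P)^{\otimes m}$ which shuffles the two groups of strands. By (4.1) and commutativity,
$$\tau:=p_m\circ\iota_P^{\otimes m}\circ\beta=\sum_{\boldsymbol\alpha}\mu\circ(\Psi_{\boldsymbol\alpha}\otimes\Phi_{\boldsymbol\alpha}).$$
Here $\boldsymbol\alpha$ runs over $m$-tuples of indices, and $\Psi_{\boldsymbol\alpha}$, $\Phi_{\boldsymbol\alpha}$ are the corresponding products of the $\psi_\alpha$ and of the $\varphi_\alpha$.

These products are tensor products of morphisms to the unit in the tensor category $\mathcal B_L$. So each of the two families is linearly independent. The images of the $\varphi_\alpha$ sum to $L$, and hence so do the images of the $\Phi_{\boldsymbol\alpha}$.

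As $\tau$ takes values in $B$, it corresponds to an endomorphism $\sigma$ of the $B$-module $X\otimes B$. Let $N=\mathrm{im}(\sigma)$. For $L'$ we obtain the endomorphism $\kappa^{-1}\sigma$, with the same image and kernel.

The functor $\mathcal G=-\otimes_BL:\mathcal B_B\to\mathcal B_L$ is exact and faithful, by Theorem 2.3 applied to $B$. The formula for $\tau$ writes $\mathcal G(\sigma)$ as
$$X\otimes L\xrightarrow{(\Phi_{\boldsymbol\alpha})}\bigoplus_{\boldsymbol\alpha}L\longrightarrow X\otimes L,$$
where the second map is given by the $\Psi_{\boldsymbol\alpha}$. By linear independence, the first map is surjective and the second is injective. Thus $\mathcal G(N)$ is trivial in $\mathcal B_L$.

The same factorisation for $L'$ shows that the $B$-linear extension of each $\Phi'_{\boldsymbol\alpha}$ vanishes on $\ker\sigma$. So $L'$, as a $B$-module, is a quotient of a direct sum of copies of $N$.

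**Final step: constructing the isomorphism.** By the second step, $Q=\mathcal G(L')$ is a non-zero trivial object of $\mathcal B_L$. Applying $\mathcal G$ to the product $L'\otimes B\to L'$ exhibits $Q$ as a quotient algebra of $F_L(L')$.

Now $F_L(L')$ is commutative with respect to its half-braiding, and the half-braiding with a trivial object is the flip. So $Q$ is an ordinary finite-dimensional commutative $\Bbbk$-algebra. It therefore admits an algebra map to the unit of $\mathcal B_L$.

The composite $F_L(L')\to Q\to L$ corresponds by adjunction to an algebra map $L'\to L$. This map is injective because $L'$ is simple, and bijective because the two algebras have the same dimension. ∎

*Proof of Theorem 5.3.* By Lemma 2.2, a Lagrangian algebra is Frobenius if and only if $\mathrm{Hom}(L,\mathbb 1)\neq0$. This condition and the condition $\theta_L=\mathrm{id}$ are closed and $G$-stable in $\mathcal Y_n$. They therefore define a closed subvariety of the quotient.

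Let $L^{(1)},\dots,L^{(r)}$ be pairwise non-isomorphic, and write $g=2m(r-1)+km+1$ with $k\ge1$. Put $K_j=\ker p^{(j)}_{2m}$. For fixed $i$, consider
$$U_i=\Big(\bigotimes_{j\ne i}K_j\Big)\otimes\mathbb F^{\otimes(km+1)}\subset\mathbb F^{\otimes g}.$$
The correlator of $L^{(j)}$ vanishes on $U_i$ for $j\neq i$.

By Proposition 5.8, each $p^{(i)}_{2m}(K_j)$ with $j\ne i$ is a non-zero subobject of the simple algebra $B^{(i)}$. Their product is non-zero, and so generates $B^{(i)}$ as an ideal. Hence
$$p^{(i)}_g(U_i)=B^{(i)}Y^{(i)}\supset Y^{(i)} .$$
By Proposition 4.2(1), the correlator of $L^{(i)}$ does not vanish on $U_i$. This proves linear independence. The correlators lie in $I_g$ by Proposition 4.2(3).

Finally, the spaces $\mathrm{Hom}(L,\mathbb 1)$ are one-dimensional on the locus in question, and so form a line bundle over it. The correlator depends regularly on a nowhere vanishing local section $\varepsilon$, and it never vanishes. The line it spans depends only on the isomorphism class of $L$. We obtain a morphism from the quotient to $\mathbb P(I_g)$, and it is injective by the case $r=2$. ∎

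## Appendix A: Powers of a subobject

*Proof of Lemma 2.4.* Below, "bounded" means bounded in terms of $\mathcal B$ and $\ell$. It suffices to find a bounded exponent which works for $(L,Y)$, since one can then take a common multiple. By Lemma 2.2 we may assume that $Y$ generates $L$. Then $L=YL=\sum_{j\ge1}Y^j$.

Fix a projective generator $P$. For $U\subset L$ put $\widehat U=\mathrm{Hom}(P,P\otimes U)$. Then $\widehat L=\mathrm{End}_L(P\otimes L)$ is an algebra of bounded dimension.

We have $\widehat U\,\widehat V=\widehat{UV}$. To see this, choose an epimorphism $P^{\oplus n}\to P\otimes U$, and lift a given map $P\to P\otimes UV$ along
$$P^{\oplus n}\otimes V\twoheadrightarrow P\otimes U\otimes V\twoheadrightarrow P\otimes UV .$$
In particular, $\widehat L$ is the sum of the $\widehat Y^j$ over a bounded range of $j\ge1$.

**An invertible element.** Let $\pi:\widehat L\to M_n(\Bbbk)$ be a simple quotient. Choose a multilinear central polynomial for $M_n(\Bbbk)$ [Fo]. It takes a non-zero scalar value on some tuple of elements of the spaces $\pi(\widehat Y^j)$. So $1\in\pi(\widehat Y^a)$ for a bounded $a$.

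Passing to a multiple, the same $a$ works for all $\pi$. A generic element $y\in\widehat Y^a$ is then invertible in every simple quotient, and hence in $\widehat L$. Replace $Y$ by $Y^a$.

**A stabiliser.** Since $y\widehat Y^j$ and $\widehat Y^jy$ lie in $\widehat Y^{j+1}$, the dimensions of these spaces do not decrease with $j$. For some bounded $j$ we thus have $\widehat Y^{j+1}=y\widehat Y^j$. By induction, $\widehat Y^{2j}=y^j\widehat Y^j$.

Put $U=Y^j$, and let $S\subset L$ be the largest subobject with $SU\subset U$. It is a unital subalgebra, and so is simple.

Suppose $x\in\widehat L$ satisfies $x\widehat U\subset\widehat U$. The elements of $\widehat U$ jointly surject onto $P\otimes U$. So $(\mathrm{id}\otimes\mu)\circ(x\otimes\mathrm{id}_U)$ takes values in $P\otimes U$. This says that the image of the map $P^*\otimes P\to L$ associated with $x$ lies in $S$, that is, $x\in\widehat S$. Applying this to $x\in y^{-j}\widehat U$ gives $\dim\widehat S\ge\dim\widehat U$.

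**An invertible module.** The automorphism $y^j$ of $P\otimes L$ restricts to an injective map of $S$-modules $P\otimes S\to P\otimes U$. By the last inequality it is an isomorphism. Thus $F_S(P)\otimes_SU\cong F_S(P)$. So $U$ has Frobenius–Perron dimension $1$ in $\mathcal B_S$, and is invertible there.

Its order $k$ is at most the number of simple $S$-modules. This number is bounded, as each simple $S$-module is a quotient of $P\otimes S$. The product defines a map of $S$-modules
$$S\cong U^{\otimes_Sk}\longrightarrow L$$
with image $U^k\ne0$. As $\mathrm{Hom}_S(S,L)=\mathrm{Hom}(\mathbb 1,L)$ is one-dimensional, this map is a multiple of the inclusion. Hence $U^k=S$. ∎
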